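\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Mh}{\hat{M}_{\mathtt{TDC}}}
\newcommand{\Mp}{\hat{M}_{\mathtt{depth}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Del}{Del}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A Direct Proof of the Stability and Minimax Optimality of Tangential Delaunay Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
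\maketitle

\begin{abstract}
\noindent A sample of size $n$ is drawn near a $d$-dimensional submanifold $M\subset\R^D$ of positive reach. Aamari and Levrard proved that, for small noise, a Tangential Delaunay Complex built on the sample is ambient isotopic to $M$ with high probability, and approximates $M$ at the minimax rate $(\log n/n)^{2/d}$. We give a short proof that uses neither their interpolation theorem nor the reconstruction theorem of Boissonnat and Ghosh. The weights are chosen by avoiding finitely many intervals, so that no $d+2$ Voronoi cells nearly meet close to the sample. The complex is then independent of the estimated tangent spaces, and a convexity argument shows that it meets each normal fiber of $M$ exactly once. Probability enters only through the number of sample points in balls. The proof gives the sharper rate $(\log n/n)^{2/d}+\sigma$ for noise of amplitude $\sigma$. With outliers, it gives the optimal rate after a single decluttering step.
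\end{abstract}

\section{Introduction}

Data with many coordinates often have few degrees of freedom. A common model is that the observations $\X_n=\{X_1,\ldots,X_n\}$ lie near an unknown $d$-dimensional submanifold $M\subset\R^D$. One would then like to compute a simplicial complex on the data that has the topology of $M$ and is as close to $M$ as the sample size permits.

In computational geometry, the problem is studied for deterministic nets. Weighting the points eliminates badly shaped Delaunay simplices \cite{CDEFT,CDR}. Boissonnat and Ghosh \cite{BG} used this technique to show that the Tangential Delaunay Complex triangulates $M$ when the points and their tangent spaces are exact. Their proof, like its later version in \cite{BCY}, requires an analysis of thin and inconsistent simplices and a lemma of Whitney on maps of pseudomanifolds. Attali and Lieutier \cite{AtL} found a more direct homeomorphism proof, valid for noisy points, for a variant called the flat Delaunay complex. It requires bounds on the heights and protection of simplices. These are enforced by moving the points, so that the vertices are no longer observations.

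In statistics, the optimal rate for the Hausdorff distance is known to be $(\log n/n)^{2/d}$ \cite{GPVW,KZ}. It is attained by unions of polynomial patches \cite{AL19}, and with a simple proof by unions of local convex hulls \cite{Divol}. These estimators are not triangulations of $M$.

Aamari and Levrard \cite{AL} obtained both guarantees at once. Their main theorem \cite[Theorem 7]{AL} concerns additive noise, and its proof has three parts. Tangent spaces are estimated by local principal component analysis (PCA), which is analyzed with empirical process theory. A second submanifold is then fitted to the noisy points and estimated tangent spaces, and its reach is bounded from below. Finally, the theorem of \cite{BG} is applied to this submanifold. Two companion results \cite[Theorems 8 and 9]{AL} treat outliers by iterating PCA and slab counting.

\subsection*{Contribution}

We prove the main theorem of \cite{AL} (Theorem \ref{thm:additive} and Corollary \ref{cor:AL}) from three standard properties of the reach, listed in Appendix \ref{app:reach}, and Chernoff's bound. No result of \cite{AL} or \cite{BG}, and no other triangulation theorem, is used. The argument has four steps.
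\begin{enumerate}
\item Any $d+2$ nearby points of a net are almost affinely dependent. This defines one affine function of the weights. If it stays away from $0$, their Voronoi cells cannot nearly meet close to the net.
\item By sliding along straight lines, we deduce that Voronoi cells that meet near the net also meet in every almost tangent plane nearby. This single lemma replaces the study of thin simplices, the study of inconsistencies and the interpolation theorem.
\item A convexity argument in the true tangent plane at $y\in M$ shows that exactly one point of the complex projects to $y$. Embeddedness, the isotopy and the Hausdorff bound all follow.
\item Local PCA is accurate for every point cloud with comparable numbers of points in small balls. Covariance matrices need not concentrate.
\end{enumerate}
The estimator follows the definition in \cite{AL}: local PCA, farthest point sampling, then a weighted Tangential Delaunay Complex. There, the weights come from an existence statement quoted from \cite{BG} as \cite[Theorem 10]{AL}. We reprove that statement with our own weighting rule, which has the same order of complexity, and we use this rule throughout. For outliers, we replace the iterative procedure by one depth test, and obtain the conclusions of both companion results (Theorem \ref{thm:clutter}).

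Several ideas are borrowed. Protection, and the principle that it forces simplices to be thick, are due to Boissonnat, Dyer and Ghosh \cite{BDG}. With Oudot, they introduced its weighted form and obtained it by weighting \cite{BDGO}. Approximate Delaunay centers go back to de Silva \cite{dS}; see also \cite{BDG15}. Working in the tangent plane at every point of $M$ is the idea of \cite{AtL}, and \cite{Divol} does so to prove that a projection is onto. Step 3 rests on the classical link between power diagrams and convex functions \cite{Aur}. Perturbations of rapidly decreasing sizes are familiar from \cite{EM}, the last lines of the PCA proof are a case of the argument of \cite{DK}, and the depth test is a local variant of Tukey's depth \cite{Tukey}.

\section*{Outline}
Section \ref{sec:main} gives the models and the main results. Section \ref{sec:tdc} defines the complex and its weights, and Section \ref{sec:stab} states the deterministic reconstruction theorem. The estimators are built in Section \ref{sec:stat}, and Section \ref{sec:concl} concludes. Complete proofs follow in the appendix.

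\section*{Notation}
Throughout, $M\subset\R^D$ is a compact connected submanifold without boundary, of dimension $1\le d<D$ and reach at least $\rho>0$. Thus every $x$ with $\dist(x,M)<\rho$ has a unique nearest point $\pi(x)\in M$. Tangent spaces $T_yM$ are linear subspaces. The orthogonal projection onto a linear or affine subspace $A$ is $\pi_A$. For $d$-dimensional linear subspaces, $\angle(T,T')=\norm{\pi_T-\pi_{T'}}_{\mathrm{op}}=\norm{\pi_{T^\perp}\pi_{T'}}_{\mathrm{op}}$. We write $\B(x,r)$ for closed balls, $v_d$ for the volume of the unit ball of $\R^d$, $d_H$ for the Hausdorff distance and $\cong$ for ambient isotopy. Subscripts of a constant $C$ list the parameters on which it depends.

\section{Minimax Risk and Main Results}\label{sec:main}

\subsection{Statistical Model}
The models are those of \cite{AL}. Let $Q$ be a probability measure on $M$ whose density with respect to the $d$-dimensional Hausdorff measure takes values in $[f_{min},f_{max}]\subset(0,\infty)$. The observations $X_1,\ldots,X_n$ are i.i.d.

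\begin{Def}[Additive noise model]
$X_i=Y_i+Z_i$, where $Y_i$ has law $Q$ and $\norm{Z_i}\le\sigma$. The noise $Z_i$ may depend on $Y_i$. We call the $Y_i$ the signal points, and we set $\beta=1$.
\end{Def}

\begin{Def}[Clutter noise model]
With probability $\beta\in(0,1]$, $X_i$ is a signal point drawn from $Q$. Otherwise it is an outlier, drawn uniformly from a ball $\B(0,K_0)\supset M$. The radius $K_0\ge\rho$ depends only on $d$, $f_{min}$ and $\rho$.
\end{Def}

\subsection{Minimax Risk}
The minimax risk of a model is the infimum, over all estimators $\hat M$, of the worst value of $\E\, d_H(M,\hat M)$. For $\sigma=0$, and in the clutter model, its order is $(\log n/(\beta n))^{2/d}$ \cite{GPVW,KZ}. As in \cite{AL}, the task is to prove the upper bound for a triangulation. The relevant scale is
\[
h_n=\Bigl(\frac{\kappa\log n}{\beta n}\Bigr)^{1/d},\qquad\text{where }\kappa=\frac{24\cdot128^d}{v_df_{min}}.
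\]

\subsection{Main Results}
The estimators $\Mh$ and $\Mp$ are defined in Section \ref{sec:stat}. Both are simplicial complexes with vertices in $\X_n$. The first depends on a PCA bandwidth $h$ and a sparsification scale $\varepsilon$. All bounds are uniform over the model and independent of $D$.

\begin{thm}\label{thm:additive}
There is $c_\ast>0$, depending only on $d$, $f_{min}$ and $f_{max}$, with the following property. In the additive noise model, let $n\ge3$, $h_n\le h\le\varepsilon\le c_\ast\rho$ and $\sigma\le c_\ast h$. Then, with probability at least $1-n^{-2}$,
\[
d_H(M,\Mh)\le\sigma+162\,\varepsilon^2/\rho\qquad\text{and}\qquad M\cong\Mh.
\]
Moreover, $\E\,d_H(M,\Mh)\le C_{d,f_{min},\rho}(\sigma+\varepsilon^2)$.
\end{thm}

Taking $h=\varepsilon=h_n$ gives the rate $\sigma+(\log n/n)^{2/d}$. Since $ab\le a^2\vee b^2$, this contains the main theorem of \cite{AL}, with $\lambda_0=c_\ast\kappa^{1/d}$.

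\begin{cor}[Theorem 7 in \cite{AL}]\label{cor:AL}
There is $\lambda_0>0$, depending only on $d$, $f_{min}$ and $f_{max}$, such that the following holds. Suppose that $\sigma\le\lambda(\log n/n)^{1/d}$ with $\lambda\le\lambda_0$, and let $r_n=(\log n/n)^{2/d}\vee\lambda^2$. Then
\[
\p\bigl(d_H(M,\Mh)\le C_{d,f_{min},f_{max},\rho}\,r_n\text{ and }M\cong\Mh\bigr)\longrightarrow1,
\]
and $\E\,d_H(M,\Mh)\le C_{d,f_{min},f_{max},\rho}\,r_n$ for $n$ large enough.
\end{cor}

The corollary also holds with the tuning of \cite{AL}. There, $h\ge h_n$ is of order $h_n$ and $\varepsilon=C(h\vee\rho\sigma/h)$, with $C=C_{d,f_{min},f_{max}}\ge1$. As $\sigma/h\le\lambda\kappa^{-1/d}$, Theorem \ref{thm:additive} applies for $\lambda\le c_\ast\kappa^{1/d}/C$ and $n$ large, and $\varepsilon^2=O(r_n)$.

\begin{thm}\label{thm:clutter}
In the clutter noise model, for $n$ large enough, with probability at least $1-2n^{-2}$,
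\[
d_H(M,\Mp)\le165\,h_n^2/\rho\qquad\text{and}\qquad M\cong\Mp.
\]
Moreover, $\E\,d_H(M,\Mp)\le C_{d,f_{min},\rho}\bigl(\log n/(\beta n)\bigr)^{2/d}$.
\end{thm}

This is the rate of \cite[Theorem 9]{AL}, where it is reached after an unknown number of iterations that depends on $M$. It improves on the rates of \cite[Theorem 8]{AL}, where the number of iterations is fixed. The estimator $\Mp$ uses only the data and the parameters of the model.

\section{Tangential Delaunay Complex}\label{sec:tdc}

\subsection{Weighted Delaunay Complexes}
Let $\cP\subset\R^D$ be finite, with weights $\omega:\cP\to[0,\infty)$. For $x\in\R^D$ and $t\ge0$, set
\[
F_p(x)=\norm{x-p}^2-\omega(p)^2,\qquad V_t(x)=\bigl\{p\in\cP: F_p(x)\le\min_{q\in\cP}F_q(x)+t\bigr\}.
\]
The weighted Voronoi cell of $p$ is the closed convex set $\{x:p\in V_0(x)\}$. Hence $V_0(x)$ lists the cells that contain $x$, and $V_t(x)$ those that nearly do. We will repeatedly use the following observation:
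\begin{equation}\label{eq:affine}
\text{if }\sum_qa_q=0,\text{ then }\sum_qa_qF_q\text{ is an affine function, with gradient }-2\sum_qa_q\,q.
\end{equation}
Given $d$-dimensional linear subspaces $T=(T_p)_{p\in\cP}$, the \emph{Tangential Delaunay Complex} \cite{BG} is
\[
\Del^\omega(\cP,T)=\bigl\{\tau\subset\cP:\tau\subset V_0(x)\text{ for some }p\in\tau\text{ and some }x\in p+T_p\bigr\}.
\]

\subsection{Choice of the Weights}\label{sec:weights}
Assume that $\cP$ is \emph{$\varepsilon$-sparse}, meaning that its points are at mutual distances at least $\varepsilon$. We take $\varepsilon$ as the unit of length. Fix the constants
\[
N=33^d,\qquad s=\frac{1}{5(d+2)N^{d+1}},\qquad\delta=\frac{s^{N+1}}{2}.
\]
A \emph{cluster} is a set $S$ of $d+2$ points of $\cP$ with diameter at most $8$. For each cluster, choose a vector $(a_q)_{q\in S}$ that minimizes $\norm{\sum_qa_q\,q}$ among the unit vectors with $\sum_qa_q=0$. Divide it by an entry of largest absolute value. Then $|a_q|\le1$ for all $q$, and $a_{p_S}=1$ for some $p_S\in S$, called the \emph{owner} of $S$. Define
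\[
L_S=\sum_{q\in S}a_qF_q(p_S)=\sum_{q\in S}a_q\bigl(\norm{p_S-q}^2-\omega(q)^2\bigr).
\]
We want every $L_S$ to be far from $0$. Color $\cP$ greedily with colors $1,\ldots,N$, so that distinct points within distance $8$ have distinct colors. Start with $\omega=0$, and visit the points by increasing color. At a point $p$ of color $k$, set $\omega(p)^2$ to the least value in $[0,s^k]$ for which
\begin{equation}\label{eq:greedy}
|L_S|\ge2(d+2)s^{k+1}\qquad\text{for every cluster }S\text{ owned by }p.
\end{equation}
Call the resulting weights $\omega_\ast$.

\begin{lem}\label{lem:weights}
If $|\cP\cap\B(p,8)|\le N$ for all $p\in\cP$, then this procedure succeeds, and its output satisfies $|L_S|\ge2(d+2)\delta$ for every cluster $S$.
\end{lem}

Each point then belongs to $2^{O(d^2)}$ clusters. The procedure takes $O(D|\cP|^2+D2^{O(d^2)}|\cP|)$ operations on real numbers, together with one eigenvector computation in dimension $d+1$ per cluster.

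\section{Stability Result}\label{sec:stab}

\subsection{Stability of the Tangential Delaunay Complex}

\begin{thm}\label{thm:stab}
Let $\cP\subset\R^D$ be finite and $\varepsilon$-sparse, and let $T=(T_p)_{p\in\cP}$ be $d$-dimensional linear subspaces. Assume that
\[
\max_{y\in M}\dist(y,\cP)\le2\varepsilon,\qquad\max_{p\in\cP}\dist(p,M)\le\eta,\qquad\max_{p\in\cP}\angle(T_p,T_{\pi(p)}M)\le\theta,
\]
where $\varepsilon/\rho+\eta/\varepsilon+\theta\le\gamma_d:=10^{-7}\delta^2$. Then $\Del^{\omega_\ast}(\cP,T)$ is an embedded simplicial complex that does not depend on $T$. Its underlying set $\hat M$ is mapped homeomorphically onto $M$ by $\pi$, and
\[
d_H(M,\hat M)\le\eta+162\,\varepsilon^2/\rho,\qquad M\cong\hat M.
\]
\end{thm}

The case $\eta=\theta=0$ is the statement that \cite{AL} quotes from \cite{BG}. The stability theorem \cite[Theorem 14]{AL} requires $\eta=O(\varepsilon^2/\rho)$ and $\theta=O(\varepsilon/\rho)$. Here $\eta/\varepsilon$ and $\theta$ need only be small constants, which explains the better dependence on $\sigma$ in Theorem \ref{thm:additive}.

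\subsection{Protection and Sliding}\label{sec:lemmas}
Theorem \ref{thm:stab} rests on two lemmas. In both, its hypotheses are in force, $\varepsilon=1$ and $\omega=\omega_\ast$. Let
\[
U=\{x\in\R^D:\dist(x,\cP)\le3\},\qquad K=\{\tau\neq\emptyset:\tau\subset V_0(x)\text{ for some }x\in U\}.
\]
The complex $K$ is defined without tangent spaces. We will see that it equals $\Del^{\omega_\ast}(\cP,T)$. For a cluster $S$, the function $\sum_qa_qF_q$ is almost constant by \eqref{eq:affine}, and it almost vanishes wherever the cells of $S$ nearly meet. Lemma \ref{lem:weights} therefore leads to the following bound.

\begin{lem}[Protection]\label{lem:protect}
The weights $\omega_\ast$ are well defined, and $|V_\delta(x)|\le d+1$ for all $x\in U$.
\end{lem}

Call an affine $d$-plane \emph{almost tangent at $y\in M$} if it can be written $a+T'$ with $\norm{a-y}\le\eta$ and $\angle(T',T_yM)\le\theta$. The two examples we need are $y+T_yM$, and $p+T_p$ with $y=\pi(p)$.

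\begin{lem}[Sliding]\label{lem:slide}
Let $A$ be almost tangent at $y$, and let $\tau\in K$ be contained in $\B(y,9)$. Then there is $c\in A$ such that $\tau\subset V_0(c)$ and the points $\pi_A(q)$, $q\in V_0(c)$, form an affinely independent family.
\end{lem}

With $A=p+T_p$, the lemma identifies $K$ with the Tangential Delaunay Complex. With $A=y+T_yM$, it shows that at most one point of $K$ projects to $y$.

\section{Tangent Space Estimation and Decluttering Procedure}\label{sec:stat}

\subsection{Additive Noise Case}
Let $\cX=(x_i)$ be a finite family in $\R^D$, whose points are counted with multiplicity. The complex $\mathtt{TDC}(\cX,h,\varepsilon)$ is built in three stages.
\begin{itemize}
\item \emph{Local PCA.} Let $I_j=\{i\ne j:\norm{x_i-x_j}\le h\}$, and let $\bar x_j$ be the mean of $(x_i)_{i\in I_j}$. Let $\hat T_j$ be the span of $d$ leading eigenvectors of $\Sigma_j=\sum_{i\in I_j}(x_i-\bar x_j)(x_i-\bar x_j)^t$.
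\item \emph{Farthest point sampling.} Start with $\cP=\{x_1\}$. As long as some $x_i$ is farther than $\varepsilon$ from $\cP$, add the farthest one to $\cP$.
\item \emph{Triangulation.} Return $\Del^{\omega_\ast}(\cP,\hat T)$, where $\hat T$ consists of the $\hat T_j$ with $x_j\in\cP$.
\end{itemize}
Ties are broken by a fixed measurable rule. If a stage cannot be carried out, or if the result is not a nonempty embedded complex, our estimators return $\{X_1\}$.

\begin{Def}
$\Mh=\mathtt{TDC}(\X_n,h,\varepsilon)$.
\end{Def}

The analysis of this construction is deterministic. Let $\Lambda=4\cdot384^df_{max}/f_{min}$. We say that $\cX$ is \emph{$(\eta,h)$-regular} if, for some $m>0$,
\begin{itemize}
\item[(i)] every $x_i$ is within distance $\eta$ of $M$;
\item[(ii)] every ball $\B(y,h/8)$ with $y\in M$ contains at least $m$ points of $\cX$;
\item[(iii)] every ball $\B(x_j,h)$ contains at most $2\Lambda m$ points of $\cX$.
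\end{itemize}

\begin{prop}\label{prop:pca}
If $\cX$ is $(\eta,h)$-regular, with $\eta\le h/4$ and $h\le\rho/4$, then for all $j$,
\[
\angle(\hat T_j,T_{\pi(x_j)}M)\le512\,\Lambda\Bigl(\frac\eta h+\frac{2h}\rho\Bigr).
\]
\end{prop}

Set $c_\ast=\gamma_d/(1538\Lambda)$. Combining Proposition \ref{prop:pca} with Theorem \ref{thm:stab} gives the following.

\begin{cor}\label{cor:det}
If $\cX$ is $(\eta,h)$-regular, with $\eta\le c_\ast h$ and $h\le\varepsilon\le c_\ast\rho$, then $\mathtt{TDC}(\cX,h,\varepsilon)$ is ambient isotopic to $M$ and within Hausdorff distance $\eta+162\,\varepsilon^2/\rho$ of it.
\end{cor}

For a random sample, regularity follows from binomial tail bounds.

\begin{lem}\label{lem:count}
In either model, let $n\ge3$, $h_n\le h\le\rho/24$ and $m=\frac12\beta nf_{min}v_d(h/64)^d$, so that $m\ge12\cdot2^d\log n$. With probability at least $1-n^{-2}$, for all $y\in M$, there are at least $m$ signal points in $\B(y,h/16)$ and at most $\Lambda m$ in $\B(y,2h)$.
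\end{lem}

\subsection{Clutter Noise Case}
Take $h=h_n$. With high probability, a ball of radius $h$ contains only a bounded number of outliers. Moreover, a point at distance much more than $h^2/\rho$ from $M$ is separated from the nearby part of $M$ by a hyperplane. This suggests counting points in the caps
\[
C(x,u)=\bigl\{z\in\B(x,h):\ip{z-x}{u}\ge-h^2/\rho\bigr\},\qquad\norm u=1.
\]

\begin{Def}
Let $\X_n'$ consist of the $X_j$ such that every cap $C(X_j,u)$ contains more than $4d$ observations. Set $\Mp=\mathtt{TDC}(\X_n',h_n,h_n)$.
\end{Def}

Equivalently, $X_j$ is kept if, after deleting any set of at most $4d$ points from $\X_n\cap\B(X_j,h)$, the convex hull of the remaining points meets $\B(X_j,h^2/\rho)$. With high probability the ball holds $O(\log n)$ points, so the test consists of $O((\log n)^{4d})$ convex quadratic programs.

\begin{prop}\label{prop:declutter}
For $n$ large enough, $\X_n'$ is $(3h_n^2/\rho,h_n)$-regular with probability at least $1-2n^{-2}$.
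\end{prop}

\section{Conclusion}\label{sec:concl}
The geometry in this proof comes from one property of the weights: at most $d+1$ Voronoi cells nearly meet at any point close to the net. Under this property the complex is determined by the weighted points alone. The estimated tangent spaces serve only to compute it in dimension $d$, and a small constant accuracy is enough for that purpose.

We have not optimized the constants, and $\gamma_d$ is doubly exponentially small in $d$. This affects the threshold $\lambda_0$ and the sample size from which the results apply, neither of which is quantified in \cite{AL}. It does not affect the constants in the error bounds of Theorems \ref{thm:additive} and \ref{thm:clutter}.

\begin{thebibliography}{99}\small
\bibitem{AL} E. Aamari and C. Levrard. Stability and minimax optimality of tangential Delaunay complexes for manifold reconstruction. \emph{Discrete Comput. Geom.} 59 (2018). Statements are numbered as in arXiv:1512.02857.
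\bibitem{AL19} E. Aamari and C. Levrard. Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.} 47 (2019).
\bibitem{AtL} D. Attali and A. Lieutier. Flat Delaunay complexes for homeomorphic manifold reconstruction. arXiv:2203.05943 (2022).
\bibitem{Aur} F. Aurenhammer. Power diagrams: properties, algorithms and applications. \emph{SIAM J. Comput.} 16 (1987).
\bibitem{BCY} J.-D. Boissonnat, F. Chazal and M. Yvinec. \emph{Geometric and Topological Inference}. Cambridge University Press, 2018.
\bibitem{BDG} J.-D. Boissonnat, R. Dyer and A. Ghosh. The stability of Delaunay triangulations. \emph{Internat. J. Comput. Geom. Appl.} 23 (2013).
\bibitem{BDG15} J.-D. Boissonnat, R. Dyer and A. Ghosh. A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations. arXiv:1505.05454 (2015).
\bibitem{BDGO} J.-D. Boissonnat, R. Dyer, A. Ghosh and S. Oudot. Only distances are required to reconstruct submanifolds. arXiv:1410.7012 (2014).
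\bibitem{BG} J.-D. Boissonnat and A. Ghosh. Manifold reconstruction using tangential Delaunay complexes. \emph{Discrete Comput. Geom.} 51 (2014).
\bibitem{BLW} J.-D. Boissonnat, A. Lieutier and M. Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3 (2019).
\bibitem{CDEFT} S.-W. Cheng, T. K. Dey, H. Edelsbrunner, M. A. Facello and S.-H. Teng. Sliver exudation. \emph{J. ACM} 47 (2000).
\bibitem{CDR} S.-W. Cheng, T. K. Dey and E. A. Ramos. Manifold reconstruction from point samples. \emph{Proc. SODA} (2005).
\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970).
\bibitem{dS} V. de Silva. A weak characterisation of the Delaunay triangulation. \emph{Geom. Dedicata} 135 (2008).
\bibitem{Divol} V. Divol. Minimax adaptive estimation in manifold inference. arXiv:2001.04896 (2020).
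\bibitem{EM} H. Edelsbrunner and E. P. M\"ucke. Simulation of simplicity. \emph{ACM Trans. Graph.} 9 (1990).
\bibitem{Fed} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{GPVW} C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} 40 (2012).
\bibitem{KZ} A. K. H. Kim and H. H. Zhou. Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electron. J. Stat.} 9 (2015).
\bibitem{LW} A. Lieutier and M. Wintraecken. Manifolds of positive reach, differentiability, tangent variation, and attaining the reach. \emph{Proc. SoCG} (2026); arXiv:2412.04906.
\bibitem{Tukey} J. W. Tukey. Mathematics and the picturing of data. \emph{Proc. ICM Vancouver}, vol. 2 (1975).
\end{thebibliography}

\appendix

\section{Geometric Properties under the Reach Condition}\label{app:reach}

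We use the following facts, in which $y,z\in M$.
\begin{itemize}
\item[(R1)] On $\{x:\dist(x,M)<\rho\}$, the map $\pi$ is continuous and $x-\pi(x)\perp T_{\pi(x)}M$. Conversely, $\pi(y+v)=y$ if $v\perp T_yM$ and $\norm v<\rho$ \cite[Theorem 4.8]{Fed}.
\item[(R2)] $\dist(z,y+T_yM)\le\norm{z-y}^2/(2\rho)$ \cite[Theorem 4.18]{Fed}.
\item[(R3)] $\angle(T_yM,T_zM)\le\norm{z-y}/\rho$. See \cite{BLW} for $\mathcal C^2$ submanifolds, and \cite{LW} with \cite[Theorem 1]{BLW} in general.
\end{itemize}
By (R2), every $x$ with $\dist(x,M)\le\eta$ satisfies
\begin{equation}\label{eq:height}
\dist(x,y+T_yM)\le\eta+\frac{(\norm{x-y}+\eta)^2}{2\rho}.
\end{equation}
The next lemma is also standard.

\begin{lem}\label{lem:chart}
Let $y\in M$, $A=y+T_yM$ and $0<r\le\rho/8$. Then $\pi_A(M\cap\B(y,r))\supset A\cap\B(y,r/2)$, and
\[
f_{min}v_d(r/2)^d\le Q(\B(y,r))\le f_{max}v_d(2r)^d.
\]
Moreover, $\diam M\le C_{d,f_{min},\rho}$.
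\end{lem}

\begin{proof}
For $z,z'\in M\cap\B(y,r)$, (R2) and (R3) bound the component of $z'-z$ normal to $A$ by
\[
\frac{\norm{z'-z}^2}{2\rho}+\frac r\rho\norm{z'-z}\le\frac14\norm{z'-z}.
\]
Hence $\frac34\norm{z'-z}\le\norm{\pi_A(z')-\pi_A(z)}\le\norm{z'-z}$. So $\pi_A$ is injective on $M\cap\B(y,r)$, and only points with $\norm{z-y}<r$ are sent into the disk $A\cap\B(y,r/2)$. The part of this disk covered by the image contains $y$, is closed by compactness, and is relatively open by invariance of domain. It is thus the whole disk. The mass bounds follow from the two Lipschitz bounds.

Now take $r=\rho/8$, and let $y$ be an endpoint of a diameter. Since $M$ is connected, it has a point at distance $3kr$ from $y$ for each integer $0\le k\le\diam M/(3r)$. The balls of radius $r$ around these points are disjoint, so $f_{min}v_d(r/2)^d\diam M\le3r$.
\end{proof}

\section{Proof of the Stability Result}

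In this appendix $\varepsilon=1$. The general case follows by scaling.

\subsection{Weights and Protection}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Each point has fewer than $N$ others within distance $8$, so $N$ colors suffice. A point $p$ of color $k$ owns at most $N^{d+1}$ clusters. For each of them, $L_S$ has slope $-1$ in $\omega(p)^2$, so \eqref{eq:greedy} excludes an open interval of length $4(d+2)s^{k+1}$. These intervals have total length at most $\frac45s^k$, and cannot cover $[0,s^k]$.

The other points of such a cluster have colors different from $k$. Those visited after $p$ therefore receive squared weights at most $s^{k+1}$, and together they change $L_S$ by at most $(d+1)s^{k+1}$. In the end, $|L_S|\ge(d+2)s^{k+1}\ge2(d+2)\delta$.
\end{proof}

From now on, the hypotheses of Theorem \ref{thm:stab} hold. Put $\zeta=1250\gamma_d=\delta^2/8000$.

\begin{lem}[Flatness]\label{lem:flat}
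Let $A$ be almost tangent at $y$. Then every point of $\cP\cap\B(y,25)$ is within distance $\zeta$ of $A$, and $A\cap\B(y,25)\subset U$.
\end{lem}

\begin{proof}
For $q\in\cP\cap\B(y,25)$, inequality \eqref{eq:height} gives
\[
\dist(q,A)\le\eta+25\theta+\dist(q,y+T_yM)\le2\eta+25\theta+338/\rho\le\zeta.
\]
A point $x\in A\cap\B(y,25)$ is within $\eta+26\theta$ of its projection $x'$ onto $y+T_yM$. By Lemma \ref{lem:chart}, $x'$ is also the projection of some $z\in M\cap\B(y,50)$, and $\norm{z-x'}\le1250/\rho$ by (R2). Hence $\dist(x,M)\le\zeta\le1$, and $\dist(x,\cP)\le3$.
\end{proof}

For weights in $[0,1]$, we also have a localization property:
\begin{equation}\label{eq:loc}
\text{if }x\in U\text{ and }q\in V_1(x),\text{ then }\norm{x-q}<4.
\end{equation}
Indeed, $\min_pF_p(x)\le9$, so that $\norm{x-q}^2\le9+1+1$.

\begin{proof}[Proof of Lemma \ref{lem:protect}]
Let $p\in\cP$ and $A=\pi(p)+T_{\pi(p)}M$. By Lemma \ref{lem:flat}, the projections onto $A$ of the points of $\cP\cap\B(p,8)$ are more than $1/2$ apart. They lie in a $d$-dimensional ball of radius $8$, so a comparison of volumes shows that there are at most $33^d=N$ of them. Thus Lemma \ref{lem:weights} applies.

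Suppose that $x\in U$ and that $V_\delta(x)$ contains a set $S$ of $d+2$ points. By \eqref{eq:loc}, $S$ is a cluster. Take $p=p_S$ above. The $d+2$ points $\pi_A(q)$, $q\in S$, satisfy an affine dependence with a unit vector of coefficients $(b_q)$, and then $\norm{\sum_qb_q\,q}\le\sqrt{d+2}\,\zeta$. The normalization of the minimizer $(a_q)$ costs at most another factor $\sqrt{d+2}$, so $\norm{\sum_qa_q\,q}\le(d+2)\zeta$.

The values $F_q(x)$, $q\in S$, differ by at most $\delta$, so $|\sum_qa_qF_q(x)|\le(d+2)\delta$. Since $\norm{x-p_S}<4$, \eqref{eq:affine} yields
\[
|L_S|\le(d+2)(\delta+8\zeta)<2(d+2)\delta.
\]
This contradicts Lemma \ref{lem:weights}.
\end{proof}

\subsection{Sliding}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
Let $t=20\zeta=\delta^2/400$. Call a pair $(S,x)$ \emph{good} if $x\in A\cap U$ and $\tau\subset S\subset V_t(x)$. For such a pair, $\norm{x-y}\le13$ by \eqref{eq:loc}. We will find a good pair, enlarge $S$ to $d+1$ points, and then correct $x$. Each step uses the following case of \eqref{eq:affine}:
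\begin{equation}\label{eq:diff}
(F_q-F_p)(x+v)=(F_q-F_p)(x)-2\ip{v}{q-p}.
\end{equation}

\emph{Projecting onto $A$.} Choose $x_0\in U$ with $\tau\subset V_0(x_0)$, and let $x=\pi_A(x_0)$. The points of $\tau$ are within $4$ of $x_0$ and within $\zeta$ of $A$. Hence $x$ is within $5$ of $x_0$ and of each point of $\tau$. In particular $\norm{x-y}\le14$, so $x\in U$ by Lemma \ref{lem:flat}. Let $p\in V_0(x)$. Then $\norm{p-y}\le18$, so $p$ too is within $\zeta$ of $A$. As $x-x_0$ is normal to $A$, \eqref{eq:diff} gives $(F_q-F_p)(x)\le0+2\cdot5\cdot2\zeta=t$ for all $q\in\tau$. Thus $(\tau,x)$ is good.

\emph{Sliding in $A$.} Let $(S,x)$ be good, let $u$ be a unit vector parallel to $A$, and let $W(u)=\max_{p,q\in S}\ip{u}{q-p}$ be the width of $S$ in direction $u$. We claim that
\begin{equation}\label{eq:claim}
S\cup\{q'\}\subset V_{t+16W(u)}(x')\qquad\text{for some }x'\in A\cap U\text{ and }q'\in\cP\setminus S.
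\end{equation}
The points $x+\ell u$, $0\le\ell\le8$, lie in $A\cap\B(y,21)\subset U$. By \eqref{eq:loc}, $V_0(x+8u)$ is disjoint from $S$. Since Voronoi cells are closed, there is a least $\ell\in[0,8]$ for which $V_0(x+\ell u)$ contains a point $q'\notin S$. Put $x'=x+\ell u$. If $\ell=0$, the claim holds. If $\ell>0$, then by continuity $V_0(x')$ also contains some $p\in S$. In that case \eqref{eq:diff} gives $(F_q-F_p)(x')\le t+2\ell W(u)$ for all $q\in S$, which proves \eqref{eq:claim}.

If $|S|\le d$, some $u$ has $W(u)=0$, and \eqref{eq:claim} provides a good pair with one more point. Starting from $\tau$, which has at most $d+1$ points by Lemma \ref{lem:protect}, we thus reach a good pair $(S,x)$ with $|S|=d+1$. For this pair, \eqref{eq:claim} and Lemma \ref{lem:protect} force $t+16W(u)>\delta$. Hence
\[
W(u)\ge\delta/32\qquad\text{for every unit vector }u\text{ parallel to }A.
\]
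In particular, the $d+1$ points $\pi_A(q)$, $q\in S$, lie in no hyperplane of $A$, so they are affinely independent.

\emph{Correcting $x$.} By this independence and \eqref{eq:diff}, there is a point $c=x+v\in A$ at which all the $F_q$, $q\in S$, are equal. For $p,q\in S$, we have $2\ip{v}{q-p}=(F_q-F_p)(x)\le t$. The width bound then gives $\norm v\le16t/\delta=\delta/25$. Hence $c\in A\cap\B(y,14)\subset U$.

Let $p\in V_0(c)$ and $q\in S$. Then $\norm{q-p}\le9$ by \eqref{eq:loc}, so $(F_q-F_p)(c)\le t+18\norm v<\delta$. Thus $S\subset V_\delta(c)$, and Lemma \ref{lem:protect} gives $V_\delta(c)=S$. So $V_0(c)\subset S$, and since the $F_q(c)$ are equal on $S$, we get $V_0(c)=S\supset\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

\emph{Identification of the complex.} Let $p\in\cP$ and $A=p+T_p$, which is almost tangent at $\pi(p)$. If $p\in\tau\in K$, then $\tau\subset\B(\pi(p),9)$ by \eqref{eq:loc}, and Lemma \ref{lem:slide} shows that $\tau\in\Del^{\omega_\ast}(\cP,T)$.

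Conversely, consider the convex set $\{x\in A:p\in V_0(x)\}$. It contains $p$, because $F_p(p)\le0\le F_q(p)$ for $q\ne p$. By Lemma \ref{lem:flat} and \eqref{eq:loc}, it has no point at distance exactly $4$ from $p$. It is therefore contained in $A\cap\B(p,4)\subset U$. Hence $\Del^{\omega_\ast}(\cP,T)=K$.

\medskip
\emph{Proximity to $M$.} Let $|K|$ be the compact set of probability vectors $\mu$ on $\cP$ whose support belongs to $K$. Put $z(\mu)=\sum_q\mu_q\,q$, so that $\hat M=z(|K|)$. By \eqref{eq:loc}, $z(\mu)$ is within $8$ of each point of $\supp\mu$, and hence within $9<\rho$ of $M$. So $y=\pi(z(\mu))$ is defined, and $\supp\mu\subset\B(y,17)$. By (R1), convexity and \eqref{eq:height},
\begin{equation}\label{eq:close}
\norm{z(\mu)-y}=\dist(z(\mu),y+T_yM)\le\eta+162/\rho\le1.
\end{equation}
It follows that $\supp\mu\subset\B(y,9)$.

We now fix $y\in M$, set $A=y+T_yM$, and show that $\pi(z(\mu))=y$ for exactly one $\mu\in|K|$.

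\medskip
\emph{Existence.} The function $G(x)=\max_q\bigl(\norm{x-y}^2-F_q(x)\bigr)$ is a maximum of affine functions with gradients $2(q-y)$. Those attaining the maximum at $x$ are indexed by $V_0(x)$. The disk $A\cap\B(y,4)$ lies in $U$, so $G\ge16-9$ on its boundary, whereas $G(y)\le1$. Hence $G$ attains its minimum over the disk at an interior point $c$.

The point $y$ lies in the convex hull of $\pi_A(V_0(c))$. Otherwise some $u$ parallel to $A$ would satisfy $\ip{u}{q-y}<0$ for all $q\in V_0(c)$, and $G$ would decrease from $c$ in direction $u$. So $\pi_A(z(\mu))=y$ for some probability vector $\mu$ supported in $V_0(c)\in K$. As $\norm{z(\mu)-y}\le8<\rho$, (R1) gives $\pi(z(\mu))=y$.

\medskip
\emph{Uniqueness.} Suppose that $\pi(z(\mu))=\pi(z(\mu'))=y$. Both supports lie in $\B(y,9)$, so Lemma \ref{lem:slide} gives $c,c'\in A$ with $\supp\mu\subset V_0(c)$ and $\supp\mu'\subset V_0(c')$. The function
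\[
H=\sum_q(\mu'_q-\mu_q)F_q
\]
therefore satisfies $H(c)\ge0\ge H(c')$. By \eqref{eq:affine}, it is affine with gradient $2(z(\mu)-z(\mu'))$, which is normal to $A$. So $H$ is constant on $A$, and $H(c)=0$. This means that $\supp\mu'\subset V_0(c)$ as well. Now $\mu$ and $\mu'$ are both barycentric coordinates of $y$ in the affinely independent family $(\pi_A(q))_{q\in V_0(c)}$. Hence $\mu=\mu'$.

\medskip
Thus $\pi\circ z:|K|\to M$ is a continuous bijection, and a homeomorphism by compactness. In particular $z$ is injective, which says that $K$ is embedded, and $\pi:\hat M\to M$ is a homeomorphism. The Hausdorff bound follows from \eqref{eq:close} and surjectivity.

\medskip
\emph{Isotopy.} We have shown that $\hat M=\{y+\nu(y):y\in M\}$ for a continuous normal field $\nu$ with $\norm\nu\le1\le\rho/4$. For $t\in[0,1]$, define
\[
\Phi_t(x)=x+t\Bigl(1-\frac{2\dist(x,M)}\rho\Bigr)\nu(\pi(x))\qquad\text{if }\dist(x,M)\le\rho/2,
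\]
and $\Phi_t(x)=x$ otherwise. This is continuous in $(t,x)$. By (R1), the set $\{\dist(\cdot,M)\le\rho/2\}$ is the disjoint union of the normal disks of radius $\rho/2$. On the disk at $y$, $\Phi_t$ acts by
\[
v\mapsto v+t\,(1-2\norm v/\rho)_+\,\nu(y).
\]
This map of $T_yM^\perp$ is the identity plus a $\frac12$-Lipschitz map, so it is a bijection. It fixes every point outside the disk, so it maps the disk bijectively onto itself. Hence $\Phi_t$ is a continuous bijection of $\R^D$ that equals the identity outside a compact set, and so is a homeomorphism. Finally, $\Phi_0$ is the identity and $\Phi_1(M)=\hat M$. \qed

\section{Local PCA, Counting and Decluttering}

\begin{proof}[Proof of Proposition \ref{prop:pca}]
Let $y=\pi(x_j)$, $T=T_yM$ and $b=\eta+2h^2/\rho$. By \eqref{eq:height}, the points $x_i$, $i\in I_j$, are within $b$ of $y+T$, and so is their mean. The vectors $w_i=x_i-\bar x_j$ thus satisfy $\norm{\pi_{T^\perp}w_i}\le2b$ and $\norm{w_i}\le2h$. By (iii),
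\[
\norm{\pi_{T^\perp}\Sigma_j}_{\mathrm{op}}\le8\Lambda mbh.
\]

Let $u\in T$ be a unit vector, with its sign chosen so that $\ip{\bar x_j-y}{u}\le0$. By Lemma \ref{lem:chart}, some $y'\in M\cap\B(y,h/2)$ has $\ip{y'-y}{u}=h/4$. By (ii), at least $m$ points $x_i$ lie in $\B(y',h/8)$. They are within $h$ of $x_j$, and they satisfy $\ip{x_i-y}{u}\ge h/8$, whereas $\ip{x_j-y}{u}=0$. So they have $i\in I_j$ and $\ip{w_i}{u}\ge h/8$. Hence $u^t\Sigma_ju\ge mh^2/64$ for every unit $u\in T$. By the min-max principle, the $d$ largest eigenvalues of $\Sigma_j$ are at least $mh^2/64$.

Every unit vector $e\in\hat T_j$ can therefore be written $e=\Sigma_je'$ with $\norm{e'}\le64/(mh^2)$. It follows that $\norm{\pi_{T^\perp}e}\le512\Lambda b/h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use Chernoff's bounds for a binomial variable $B$. If $\E B\ge a$, then $\p(B<a/2)\le e^{-a/8}$. If $\E B\le a$, then $\p(B>2a)\le e^{-a/3}$.

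Let $\mathcal Z\subset M$ be a maximal set of points at mutual distances greater than $h/32$. The balls $\B(z,h/64)$, $z\in\mathcal Z$, are disjoint, so Lemma \ref{lem:chart} gives $|\mathcal Z|\le128^d/(f_{min}v_dh^d)\le n$. By the same lemma, the expected number of signal points is at least $2m$ in $\B(z,h/32)$, and at most $\Lambda m/2$ in $\B(z,3h)$. Outside an event of probability at most $2ne^{-m/4}\le n^{-2}$, these balls contain at least $m$ and at most $\Lambda m$ signal points respectively, for all $z\in\mathcal Z$. The result follows, since every $y\in M$ is within $h/32$ of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:declutter}]
Write $h=h_n$. If some ball of radius $h$ contains more than $4d$ outliers, then some outlier has $4d$ others within distance $2h$. Since $D\ge d+1$, for large $n$ this has probability at most
\[
n\bigl(n(2h/K_0)^{d+1}\bigr)^{4d}=O\bigl(n^{-3}(\log n)^{4d+4}\bigr)\le n^{-2}.
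\]
Assume that this does not happen, and that the event of Lemma \ref{lem:count} holds. Note that $m>4d$.

\emph{Signal points are kept.} Let $y\in M$ and $\norm u=1$. Choose a unit vector $v\in T_yM$ of which $\pi_{T_yM}u$ is a nonnegative multiple. By Lemma \ref{lem:chart}, some $y'\in M\cap\B(y,h/2)$ has $\ip{y'-y}{v}=h/4$. Each signal point $z\in\B(y',h/8)$ satisfies $\norm{z-y}\le h$ and $\ip{z-y}{v}\ge0$, so $\ip{z-y}{u}\ge-h^2/(2\rho)$ by (R2). Thus $C(y,u)$ contains at least $m$ observations. All signal points are therefore kept, and (ii) holds.

\emph{Kept points are close to $M$.} Let $x\in\X_n'\setminus M$. Every cap $C(x,u)$ contains a signal point, so $\dist(x,M)\le h$. Put $y=\pi(x)$ and $u=(x-y)/\norm{x-y}$, and take a signal point $z\in C(x,u)$. Since $\norm{z-y}\le2h$ and $u\perp T_yM$, (R2) gives
\[
\dist(x,M)=\ip{z-y}{u}-\ip{z-x}{u}\le2h^2/\rho+h^2/\rho.
\]
This is (i). Finally, for $x\in\X_n'$ we have $\B(x,h)\subset\B(\pi(x),2h)$. So $\B(x,h)$ contains at most $\Lambda m+4d\le2\Lambda m$ observations, which is (iii).
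\end{proof}

\section{Proof of the Main Reconstruction Results}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Farthest point sampling returns an $\varepsilon$-sparse set $\cP$, and each $x_i$ is within $\varepsilon$ of $\cP$. By (ii), each point of $M$ is then within $\varepsilon+h/8\le2\varepsilon$ of $\cP$. By Proposition \ref{prop:pca}, we may take $\theta=1536\Lambda c_\ast$. Then $\varepsilon/\rho+\eta/\varepsilon+\theta\le1538\Lambda c_\ast=\gamma_d$, and Theorem \ref{thm:stab} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
We have $\sigma\le h/16$. So $Y_i\in\B(y,h/16)$ implies $X_i\in\B(y,h/8)$, and $X_i\in\B(X_j,h)$ implies $Y_i\in\B(Y_j,2h)$. On the event of Lemma \ref{lem:count}, the sample is therefore $(\sigma,h)$-regular, and Corollary \ref{cor:det} gives the first assertion.

In all cases, $\Mh$ is a nonempty subset of the convex hull of $\X_n$, so $d_H(M,\Mh)\le\diam M+\sigma$. The bound in expectation follows from Lemma \ref{lem:chart} and the inequality $n^{-2}\le\kappa^{-2/d}\varepsilon^2$.
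\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clutter}]
For large $n$, we have $3h_n\le c_\ast\rho$. On the event of Proposition \ref{prop:declutter}, Corollary \ref{cor:det} then applies to $\X_n'$ with $\eta=3h_n^2/\rho$ and $h=\varepsilon=h_n$. This gives the first assertion. Outside that event, $d_H(M,\Mp)\le2K_0$. This adds at most $4K_0n^{-2}\le4K_0(\log n/(\beta n))^{2/d}$ to the expectation.
\end{proof}

\end{document}
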